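\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\w}{\mathsf{w}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\ox}{\otimes}
\newcommand{\indi}[1]{\mathbb{I}_{#1}}

\title{A short proof of the pseudo-Markov property\\ for controlled diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the pseudo-Markov property of Claisse, Talay and Tan in its full generality: path-dependent coefficients, arbitrary predictable controls, bounded Borel rewards and stopping times of the augmented filtration. We write the controlled process as an almost sure limit of finite sums, and pass to the limit in an identity which these sums satisfy for every path. Besides the well-posedness of the equation, we only use the strong Markov property of Brownian motion and the construction of the It\^o integral.
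\end{abstract}

\section{Introduction}

Many proofs of the dynamic programming principle rest on the following fact. Conditionally on the past at a stopping time, a controlled diffusion is again a controlled diffusion, whose control is obtained by freezing the past of the noise in the original one. This is called the pseudo-Markov property. Krylov~\cite[Ch.3]{krylov} needs it only for piecewise constant controls, because he first shows that the reward depends continuously on the control.

Fleming and Souganidis~\cite[Lem.1.11]{FS} outlined a direct argument for general controls: the shifted solution should solve the shifted equation. This flow identity also appears in Nutz~\cite[Lem.3.3]{nutz}, where the effect of the shift on the stochastic integral is not examined. Bayraktar and Yao establish it at deterministic times, for equations in which the control is the volatility~\cite[Sec.6]{BY1} and for uncontrolled equations~\cite[Prop.3.6]{BY2}.

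The general theorem is due to Claisse, Talay and Tan~\cite{CTT}, who brought out the measurability problems involved and gave two proofs. Both first replace the stopping time and its $\sigma$--field by non-augmented ones, using the general theory of processes. Both then introduce regular conditional probabilities, and conclude with the Yamada--Watanabe theorem for an enlarged equation. In between, the first proof transports predictable processes and stochastic integrals to almost every conditional measure. The second one conditions a martingale problem, following Stroock and Varadhan~\cite{SV}, and uses the equivalence between martingale problems and weak solutions.

We show that all these steps can be dispensed with. We approximate the \emph{whole solution}, drift included, by finite sums which are defined for every path and adapted to the non-augmented filtration. Such sums satisfy an exact identity under concatenation of paths. One passage to the limit in this identity shows at the same time that the shifted solution is adapted, that it has the right initial segment, and that it solves the shifted equation. The Wiener measure is the only probability measure involved.

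The individual ingredients are not new. The flow identity as a goal comes from~\cite{FS}, and Bayraktar and Yao also reach it by approximation. Simple integrands are used in~\cite[Lem.4.1]{CTT} to compare stochastic integrals under different measures. Our Lemma~\ref{lem:cond} is a well-known form of the strong Markov property; see, e.g., Bouchard and Touzi~\cite[proof of Prop.5.4]{BT} and Bayraktar and Huang~\cite[App.A]{BH}. Our contribution is to combine them so that no separate measurability theory is needed. None of the results of these papers is used below.

Section~\ref{sec:statement} contains the setting, the theorem and some comments. In Section~\ref{sec:lemmas} we state the three textbook facts on which we rely and prove two elementary lemmas. The theorem is proved in Section~\ref{sec:proof}.

\medskip

\noindent{\bf Notations.} Let $\Om:=C(\R^+,\R^d)$, with the topology of locally uniform convergence and its Borel $\sigma$--field $\Fc$. The coordinate process $B$ generates $\Fc$ and the filtration $\F=(\Fc_s)_{s\ge0}$. We write $\P$ for the Wiener measure and $\E$ for the expectation under $\P$. Adding all subsets of $\P$--null sets of $\Fc$ to each $\Fc_s$ gives the filtration $\F^{\P}=(\Fc^{\P}_s)_{s\ge0}$. For $s\ge0$ and $\w,\om\in\Om$, stopping and concatenation are defined by
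\[
[\w]_s(r):=\w(r\wedge s),\qquad
(\w\ox_s\om)(r):=\w(r\wedge s)+\om(r\vee s)-\om(s).
\]

\section{The pseudo-Markov property}
\label{sec:statement}

\subsection{Controlled stochastic differential equations}

The setting is that of~\cite{CTT}. The control space $U$ is Polish, and $\Uc$ is the set of $\F$--predictable processes with values in $U$. The coefficients $b$ and $\sigma$ are Borel maps on $\R^+\times\Om\times U$, with values in $\R^d$ and $\R^{d\times d}$ respectively. To treat them together, we introduce the $d\times(1+d)$ matrix and the $\R^{1+d}$--valued process
\[
a:=(b,\sigma),\qquad Z_r:=(r,B_r),
\qquad\text{so that}\quad a\,dZ_r=b\,dr+\sigma\,dB_r .
\]
We assume that $a(r,\xb,u)=a(r,[\xb]_r,u)$ and that, for some constant $C$ and all $r,\xb,\yb,u$,
\begin{equation}\label{eq:Lip}
\begin{aligned}
\|a(r,\xb,u)-a(r,\yb,u)\|&\le C\sup_{q\le r}|\xb(q)-\yb(q)|,\\
\|a(r,\xb,u)\|&\le C\Big(1+\sup_{q\le r}|\xb(q)|\Big).
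\end{aligned}
\end{equation}
Given $(t,\xb,\nu)\in\R^+\times\Om\times\Uc$, the controlled equation reads
\begin{equation}\label{eq:SDE}
X_\theta=\xb(t\wedge\theta)+\int_t^{t\vee\theta}a(r,X,\nu_r)\,dZ_r
\quad\P\text{--a.s.},\qquad\theta\ge0 .
\end{equation}
As is classical under~\eqref{eq:Lip}, it has a continuous $\F^{\P}$--adapted solution, and any two such solutions are indistinguishable. This defines $X^{t,\xb,\nu}$, which we regard as a map from $\Om$ to $\Om$.

\subsection{Statement of the theorem}

The shift of a map $\xi$ defined on $\Om$, be it a random variable or a process, is
\[
\xi^{s,\w}(\om):=\xi(\w\ox_s\om),\qquad \om\in\Om .
\]
The coordinates of $\w\ox_s\om$ up to time $r$ are $\Fc_r$--measurable functions of $\om$, and they are those of $\w$ when $r\le s$. Hence, for every $\Fc_r$--measurable random variable $\xi$,
\begin{equation}\label{eq:shift}
\xi^{s,\w}\text{ is $\Fc_r$--measurable},\qquad\text{and}\qquad
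\xi^{s,\w}\equiv\xi(\w)\ \text{ if } r\le s .
\end{equation}
In particular, the shift preserves the class of indicators of predictable rectangles, so that $\nu^{s,\w}\in\Uc$ for every $\nu\in\Uc$.

\begin{theorem}[{\cite[Thm.2.2]{CTT}}]\label{theo:main}
Assume~\eqref{eq:Lip}. Given a bounded Borel function $\Phi:\Om\to\R$, set $J(t,\xb,\nu):=\E[\Phi(X^{t,\xb,\nu})]$. Let $(t,\xb,\nu)\in\R^+\times\Om\times\Uc$ and let $\tau$ be an $\F^{\P}$--stopping time with values in $[t,+\infty)$. Then, for $\P$--a.e. $\w$,
\begin{equation}\label{eq:main}
\E\big[\Phi(X^{t,\xb,\nu})\,\big|\,\Fc^{\P}_\tau\big](\w)
=J\big(\tau(\w),[X^{t,\xb,\nu}]_\tau(\w),\nu^{\tau(\w),\w}\big).
\end{equation}
\end{theorem}

\begin{remark}
No measurability of $J$ is needed. The proof identifies the right-hand side of~\eqref{eq:main}, for each $\w$ outside a null set, with an explicit version of the left-hand side.
\end{remark}

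\subsection{Discussion on the proof}

\paragraph{The role of the hypotheses.}
Condition~\eqref{eq:Lip} serves only to make~\eqref{eq:SDE} well posed. The proof applies unchanged to any non-anticipative Borel coefficients such that, for all $(t,\xb,\nu)$, Equation~\eqref{eq:SDE} has exactly one continuous $\F^{\P}$--adapted solution whose integrand is a.s. locally square integrable in time.

\paragraph{The measurability issues.}
Three obstacles are identified in~\cite[Sec.2.3]{CTT}. The first is that $\P$ has no regular conditional probability given $\Fc^{\P}_\tau$. We only need the conditional expectations of two Borel random variables, and independence provides them. The second is that the solution is adapted only to the augmented filtration. Its approximations, however, are $\F$--adapted, and so are all their shifts. The third is that the stochastic integral depends on the underlying measure. We never change the measure, and the only integrals that we shift are finite sums. The shifted solution is thus driven by $B$ on the original filtered probability space, which is also why uniqueness in law plays no part.

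\section{Technical lemmas}
\label{sec:lemmas}

Let $\Hc$ be the set of $\F^{\P}$--progressively measurable processes $H$ with values in $\R^{d\times(1+d)}$ such that, a.s., $\int_0^\theta\|H_r\|^2dr<\infty$ for all $\theta$. We say that $H^n\to H$ in $\Hc$ if, a.s., $\int_0^\theta\|H^n_r-H_r\|^2dr\to0$ for all $\theta$. A process is \emph{simple} if it is a finite sum
\[
K=\sum_i k_i\,\indi{(t_i,t_{i+1}]},
\]
where $0\le t_0<t_1<\cdots$ are deterministic and each $k_i$ is bounded and $\Fc_{t_i}$--measurable. The integral of a simple process always means the following version, defined at \emph{every} point of~$\Om$:
\begin{equation}\label{eq:sum}
\int_s^{s\vee\theta}K_r\,dZ_r:=\sum_i k_i\big(Z_{(t_{i+1}\wedge\theta)\vee s}-Z_{(t_i\wedge\theta)\vee s}\big).
\end{equation}

We use the following facts; see Karatzas and Shreve~\cite[Thm.2.6.16 and Thm.2.7.9]{KS} for~(A), and~\cite[Sec.3.2]{KS} for (B) and~(C).
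\begin{itemize}
\item[(A)] If $\tau$ is a finite $\F^{\P}$--stopping time, then $B^{(\tau)}:=B_{\tau+\cdot}-B_\tau$ has law $\P$ and is independent of $\Fc^{\P}_\tau$.
\item[(B)] Every $H\in\Hc$ is the limit in $\Hc$ of a sequence of simple processes.
\item[(C)] If $H^n\to H$ in $\Hc$, then $\int_0^\cdot H^n_r\,dZ_r\to\int_0^\cdot H_r\,dZ_r$ in probability, uniformly on compact time intervals.
\end{itemize}
Fact (B) is usually stated with $\Fc^{\P}_{t_i}$--measurable coefficients $k_i$. Replacing each of them by a bounded version of $\E[k_i\,|\,\Fc_{t_i}]$, to which it is a.s. equal, gives the form above. The $dr$ part of~(C) is the Cauchy--Schwarz inequality.

The first lemma computes conditional expectations by means of shifts.

\begin{lemma}\label{lem:cond}
Let $\tau$ be a finite $\F^{\P}$--stopping time and let $\xi:\Om\to\R$ be bounded and Borel. Then
\[
\E\big[\xi\,\big|\,\Fc^{\P}_\tau\big](\w)=\E\big[\xi^{\tau(\w),\w}\big]\quad\text{for $\P$--a.e. }\w .
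\]
\end{lemma}

\begin{proof}
Define a continuous map $c:\R^+\times\Om\times\Om\to\Om$ by $c(s,\w,\om)(r):=\w(r\wedge s)+\om((r-s)^+)$. Then
\[
B=c\big(\tau,[B]_\tau,B^{(\tau)}\big)
\qquad\text{and}\qquad
\w\ox_sB=c\big(s,[\w]_s,B^{(s)}\big)\quad\text{for all }(s,\w).
\]
The pair $(\tau,[B]_\tau)$ is $\Fc^{\P}_\tau$--measurable. The first equality, (A) and Fubini's theorem therefore give, for a.e. $\w$,
\[
\E\big[\xi\,\big|\,\Fc^{\P}_\tau\big](\w)=\int_\Om\xi\big(c(s,[\w]_s,\om)\big)\,\P(d\om),
\qquad\text{where } s=\tau(\w).
\]
For each fixed $s$, $B^{(s)}$ has law $\P$. By the second equality, the integral is thus $\E[\xi^{s,\w}]$.
\end{proof}

The second lemma is the flow identity for finite sums. It involves no null set.

\begin{lemma}\label{lem:sum}
Let $K$ be simple, let $(t,\xb)\in\R^+\times\Om$, and set $S_\theta:=\xb(t\wedge\theta)+\int_t^{t\vee\theta}K_r\,dZ_r$. For all $s\ge t$ and $\w\in\Om$, the process $K^{s,\w}$ is simple, the processes $S$ and $S^{s,\w}$ are $\F$--adapted, and
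\[
S^{s,\w}_\theta=S_{s\wedge\theta}(\w)+\int_s^{s\vee\theta}K^{s,\w}_r\,dZ_r
\quad\text{everywhere on }\Om,\qquad\theta\ge0 .
\]
\end{lemma}

\begin{proof}
The $i$-th term of~\eqref{eq:sum} vanishes unless $t_i\vee s<\theta$, so integrals of simple processes are $\F$--adapted. Hence $S$ is $\F$--adapted. By~\eqref{eq:shift}, so is $S^{s,\w}$, and $K^{s,\w}$ is simple. Now evaluate the identity
\[
S_\theta=S_{s\wedge\theta}+\int_s^{s\vee\theta}K_r\,dZ_r
\]
at $\w\ox_s\om$. The first term on the right becomes $S_{s\wedge\theta}(\w)$, by~\eqref{eq:shift}. In the second one, each $k_i$ becomes $k_i^{s,\w}(\om)$. The increments of $Z$ in~\eqref{eq:sum} all take place after time $s$, so they are the same at $\w\ox_s\om$ as at $\om$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}
\label{sec:proof}

Write $X:=X^{t,\xb,\nu}$.

\medskip

\noindent\textsl{First step: approximation.}
By (B), there are simple processes $H^n$ which converge in $\Hc$ to $a(\cdot,X,\nu)$. Set
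\[
X^n_\theta:=\xb(t\wedge\theta)+\int_t^{t\vee\theta}H^n_r\,dZ_r .
\]
By (C), $X^n\to X$ in probability, uniformly on compact intervals. After extracting a subsequence, we obtain a Borel set $G$ with $\P(G)=1$ at every point of which
\begin{equation}\label{eq:G}
X^n_\theta\to X_\theta
\quad\text{and}\quad
\int_0^\theta\big\|H^n_r-a(r,X,\nu_r)\big\|^2dr\to0,
\qquad\text{for all }\theta\ge0 .
\end{equation}

\noindent\textsl{Second step: the flow identity.}
Fix a number $s\ge t$ and a path $\w$ such that
\begin{equation}\label{eq:good}
\w\in G\qquad\text{and}\qquad\P(\w\ox_sB\in G)=1 .
\end{equation}
Set $Y:=X^{s,\w}$ and $\mu:=\nu^{s,\w}$. Evaluating~\eqref{eq:G} at $\w\ox_s\om$ shows that, a.s.,
\begin{equation}\label{eq:Gshift}
(X^n_\theta)^{s,\w}\to Y_\theta
\quad\text{and}\quad
\int_0^\theta\big\|(H^n_r)^{s,\w}-a(r,Y,\mu_r)\big\|^2dr\to0,
\qquad\text{for all }\theta\ge0 .
\end{equation}
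The process $Y$ has continuous paths, and it is $\F^{\P}$--adapted as an a.s. limit of $\F$--adapted processes. In particular, $a(\cdot,Y,\mu)\in\Hc$. By Lemma~\ref{lem:sum},
\[
(X^n_\theta)^{s,\w}=X^n_{s\wedge\theta}(\w)+\int_s^{s\vee\theta}(H^n_r)^{s,\w}\,dZ_r .
\]
Let $n\to\infty$. We use~\eqref{eq:Gshift} on the left, \eqref{eq:G} at the point $\w$ for the first term on the right, and~\eqref{eq:Gshift} with~(C) for the integral. This gives
\[
Y_\theta=X_{s\wedge\theta}(\w)+\int_s^{s\vee\theta}a(r,Y,\mu_r)\,dZ_r
\quad\P\text{--a.s.},\qquad\theta\ge0,
\]
which is Equation~\eqref{eq:SDE} with data $(s,[X(\w)]_s,\mu)$. By uniqueness,
\begin{equation}\label{eq:flow}
X(\w\ox_s\om)=X^{s,[X(\w)]_s,\nu^{s,\w}}(\om)\quad\text{for $\P$--a.e. }\om .
\end{equation}

\noindent\textsl{Last step: conditioning.}
Lemma~\ref{lem:cond} applied to $\indi{G}$ shows that, for a.e. $\w$, Condition~\eqref{eq:good} holds with $s=\tau(\w)$. The function $\xi:=\indi{G}\,\Phi(X)$ is Borel, since on $G$ each coordinate of $X$ is a pointwise limit of Borel functions, and $\xi=\Phi(X)$ a.s. Using successively Lemma~\ref{lem:cond}, \eqref{eq:good} and~\eqref{eq:flow}, we get, for a.e. $\w$ and with $s=\tau(\w)$,
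\[
\E\big[\Phi(X)\,\big|\,\Fc^{\P}_\tau\big](\w)
=\E\big[\xi^{s,\w}\big]
=\E\big[\Phi\big(X(\w\ox_sB)\big)\big]
=J\big(s,[X(\w)]_s,\nu^{s,\w}\big).
\]
This is~\eqref{eq:main}.\qed

\begin{remark}
Although the theorem does not require it, the exceptional set of paths $\w$ in the flow identity can be chosen independently of the stopping time: for a.e. $\w$, \eqref{eq:good} and hence~\eqref{eq:flow} hold for \emph{all} $s\ge t$.

Indeed, let $O$ be an open set containing $\Om\setminus G$, and set $p_s(\w):=\P(\w\ox_sB\in O)$. Since $s\mapsto\w\ox_s\om$ is continuous, Fatou's lemma shows that $s\mapsto p_s(\w)$ is lower semicontinuous. Its supremum may therefore be taken over rational $s$. By Lemma~\ref{lem:cond}, $p_s=\P(O\,|\,\Fc^{\P}_s)$ a.s., and Doob's maximal inequality gives $\P(\sup_sp_s>\varepsilon)\le\P(O)/\varepsilon$. By outer regularity, $\P(O)$ can be made arbitrarily small. Thus, for each $\varepsilon>0$, the paths $\w$ such that $\P(\w\ox_sB\notin G)>\varepsilon$ for some $s$ form a negligible set.
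\end{remark}

\end{document}
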